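# The Kempf–Nevins descent criterion without linear reductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevins characterized the bounded-above equivariant complexes that descend to a GIT quotient in characteristic zero, and Rydh extended this to linearly reductive stabilizers. We treat reductive actions in characteristic $p$ whose stabilizers need not be linearly reductive. If the stabilizers of closed orbits have component groups of order prime to $p$, then Nevins's condition is equivalent to descent after one fixed power of Frobenius. For affine actions this hypothesis is also necessary. For vector bundles we give a descent criterion with no Frobenius twist and no hypothesis on stabilizers.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a reductive group over $k$, possibly disconnected. Let $G$ act on a finite type $k$-scheme $X$ with good quotient $Y$. Write $\pi:\mathcal X=[X/G]\to Y$, and let $F$ denote absolute Frobenius. Pullbacks and tensor products of complexes are derived.

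Let $\mathcal T(\mathcal X)\subset D^-_{\rm coh}(\mathcal X)$ be the full subcategory of complexes $E$ satisfying *Nevins's condition*:

> for every $x\in X(k)$ with closed orbit, $G_x(k)$ acts trivially on all $H^j(E\otimes k(x))$.

### Previous results

In characteristic zero, Nevins [N, Theorem 1.3] proved that this condition is equivalent to descent to $Y$. This extended Kempf's lemma for vector bundles [DN]. Alper [A, Theorem 10.3] extended Kempf's lemma to good moduli spaces, and Rydh [R, Theorem B and §1] did the same for Nevins's theorems on sheaves and complexes. Together with [AHR], these results cover the actions whose closed orbits have linearly reductive stabilizers. In characteristic $p$ that excludes even the stabilizer $\mathrm{GL}_2$.

Beyond that case the criterion is false, even for line bundles [RRZ, §4.5]. The criteria I know there concern finite stabilizers and need flatness hypotheses. Kresch [K] treats wild cyclic extensions of prime degree. Romagny, Rydh and Zalamansky [RRZ] treat flat quotients by groupoids of complexity at most one, and ask what the criterion should be in general.

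### New results

Consider the hypothesis

$$(*)\qquad p\nmid|\pi_0(G_x)|\quad\text{for every }x\in X(k)\text{ with closed orbit.}$$

**Theorem A.** *Assume $(*)$. There is an integer $e$, depending only on the action, with the following properties.*

*(a) A complex $E\in D^-_{\rm coh}(\mathcal X)$ satisfies Nevins's condition if and only if $F^{e*}E\cong\pi^*P$ for some $P\in D^-_{\rm coh}(Y)$.*

*(b) If $P,Q\in D^-_{\rm coh}(Y)$ and $u:\pi^*Q\to\pi^*P$, then $F^{e*}u=\pi^*v$ for some $v:F^{e*}Q\to F^{e*}P$.*

*(c) If $v$ is a morphism in $D^-_{\rm coh}(Y)$ and $\pi^*v=0$, then $F^{e*}v=0$.*

*Conversely, if $X$ is affine and $(*)$ fails, then some perfect complex satisfies Nevins's condition and has no Frobenius pullback that descends.*

The exponent is independent of the ranks and amplitude of $E$. No smoothness, reducedness or flatness is assumed.

Hypothesis $(*)$ holds for linearly reductive stabilizers and for all connected ones. In particular it holds for the GIT moduli of semistable sheaves and of quiver representations, whose stabilizers are unit groups of finite-dimensional algebras.

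Frobenius cannot be omitted. Take $G=\mathrm{SL}_2$, a finite-dimensional module $V$ with $H^1(G,V)\ne0$, and $X=\operatorname{Spec}(k\oplus V)$ with $V^2=0$. A nonzero class gives a nonsplit extension of $\mathcal O$ by $\mathcal O$. Its fibre is a trivial representation, but it does not descend to $Y=\operatorname{Spec}(k\oplus V^G)$.

For vector bundles we can remove both $(*)$ and Frobenius. Let $y\in Y$ be any point, not necessarily closed, and write $X\times_Y\operatorname{Spec}\mathcal O_{Y,y}=\operatorname{Spec}A_y$. The ring $A_y$ has a unique maximal proper invariant ideal $I_y$. Put $X_{y,n}=\operatorname{Spec}A_y/I_y^n$. For closed $y$, these are the infinitesimal neighbourhoods of the closed orbit over $y$.

**Theorem B.** *For every action as above there are finitely many points $y_1,\dots,y_s\in Y$ and an integer $n$ with the following property. An equivariant vector bundle, of any rank, is the pullback of a vector bundle on $Y$ if and only if it is equivariantly trivial on each $X_{y_i,n}$.*

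**Corollary C.** *For every action as above there is an $e$ such that an equivariant vector bundle $E$ satisfies Nevins's condition if and only if $F^{e*}E$ descends.*

The constants are not made explicit. I do not prove an analogue of [N, Theorem 1.2] for general coherent sheaves using only $\mathrm{Tor}_0$ and $\mathrm{Tor}_1$.

The proofs in [N] and [R] rest on exactness of invariants. Our substitute is the finite generation theorem of Touzé and van der Kallen. Descent up to Frobenius along proper morphisms appears in work of Keel [Ke] and Bhatt–Scholze [BS, §6]. We also borrow Rees algebra arguments from the theorem on formal functions, Koszul objects from Carlson's work on support varieties, and a bimodule annihilator argument of the kind used by Rouquier and by Iyengar–Takahashi.

## 2. Tools

We regard $D(\mathcal X)$ as the stable $\infty$-category $\lim D_{\rm qc}(G^\bullet\times X)$. It is left complete. Thus $E=\lim_m E_m$ whenever the fibres of $E\to E_m$ lie in degrees tending to $-\infty$.

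If $X=\operatorname{Spec}A$, put $R=A^G$, and let $\Gamma:D(\mathcal X)\to D(R)$ be the right adjoint of $\pi^*$. It commutes with limits. For an equivariant module $M$, it computes the rational cohomology $H^*(G,M)$, which commutes with direct sums and with flat base change on $R$.

We use the following known results.

**(T1) Geometric reductivity** [MFK, Appendix to Chapter 1]. If $J$ is an invariant ideal of a $G$-algebra $A$, every element of $(A/J)^G$ has a $p^r$-th power, for some $r$, that lifts to $A^G$. The map $X\to Y$ is surjective, sends closed invariant subsets to closed subsets, and commutes with their finite intersections. Each closed fibre contains exactly one closed orbit.

**(T2) Finite generation** [TvdK, Theorems 1.1 and 1.5]. If $B$ is a finitely generated commutative $G$-algebra, then $H^*(G,B)$ is a finitely generated algebra. If $M$ is a finite equivariant $B$-module, then $H^*(G,M)$ is finite over $H^*(G,B)$. In particular each $H^i(G,M)$ is finite over $B^G$.

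**(T3)** A quotient $G/H$ is affine if and only if $H^\circ_{\rm red}$ is reductive (Matsushima, Richardson). If $H$ is smooth with reductive identity component, then $H^*(H,k)=H^*(\pi_0H,k)$, by Kempf vanishing [J, II.4].

**(T4) Milnor patching** [L, §16.2]. If a noetherian scheme is the scheme-theoretic union of closed subschemes $X_1,X_2$, its $D^-_{\rm coh}$ is
$$D^-_{\rm coh}(X_1)\times_{D^-_{\rm coh}(X_1\cap X_2)}D^-_{\rm coh}(X_2).$$
Applying this to $G^\bullet\times X$ gives the equivariant version. The same formula holds for open covers.

**(T5) Gerbes** [S, Tags 06RC and 06QJ]. A reduced algebraic stack with quasi-compact inertia has a dense open substack that is a gerbe over an algebraic space. A gerbe has flat inertia. By fppf descent, a quasi-coherent sheaf on a gerbe is a pullback from the base exactly when inertia acts trivially on it.

When $X$ is affine we may assume that $G$ is a general linear group. Indeed, choose an embedding $G\subset\mathrm{GL}_N$ and replace $X$ by $\mathrm{GL}_N\times^GX$. This scheme is affine by (T3), and the stack is unchanged. Irreducible components are then invariant.

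Call a finitely generated $G$-domain $A$ *stable* if each nonzero invariant ideal contains a nonzero invariant. Equivalently, no proper closed invariant subset surjects onto $Y$.

**Lemma 1.** *If $A$ is stable, then $\mathcal X_f\to\operatorname{Spec}R_f$ is a gerbe for some nonzero $f\in R$. In particular $A_f$ is faithfully flat over $R_f$, and its geometric fibres are single orbits.*

*Proof.* By (T5), a dense open substack is a gerbe over an algebraic space $U$. This space is quasi-separated because $\mathcal X$ is. After shrinking, $U$ is therefore an affine scheme. By stability, the open substack contains some $\mathcal X_f$ with $f\ne 0$. Then $\mathcal X_f$ is a gerbe over the affine scheme $U_f$, whose ring of functions is $H^0(\mathcal X_f,\mathcal O)=R_f$. ∎

## 3. Reductions for Theorem A

Assume $(*)$ in §§3–6. By (T3), the reduced stabilizer of a closed orbit has no nonzero homomorphism to $\mathbb G_a$. Extensions of its trivial representations are therefore trivial, so $\mathcal T(\mathcal X)$ is closed under cones.

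The fibre cohomology of $F^*E$ is the Frobenius twist of that of $E$. Hence $E\in\mathcal T$ if and only if $F^*E\in\mathcal T$. Since pullbacks from $Y$ lie in $\mathcal T$, this proves the "if" part of (a).

Call a pullback functor $\Phi:\mathcal C\to\mathcal D$ an *$F$-equivalence* if, for one $e$, every $F^{e*}E$ with $E\in\mathcal D$ is in its essential image and the analogues of (b) and (c) hold. We must show that
$$\pi^*:D^-_{\rm coh}(Y)\to\mathcal T(\mathcal X)$$
is an $F$-equivalence.

**Lemma 2.**

1. *$F$-equivalences satisfy two-out-of-three and are preserved by fibre products of categories.*
2. *If $g,g'$ are morphisms whose two composites are $F^r$, then $g^*$ is an $F$-equivalence.*

*Proof.* All our diagrams come from diagrams of simplicial $\mathbb F_p$-schemes, which commute strictly with $F$. Put
$$\mathcal C^\flat=\operatorname{colim}\big(\mathcal C^{\mathbb N}\xrightarrow{F^*}\mathcal C^{\mathbb N}\xrightarrow{F^*}\cdots\big),$$
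where $\mathcal C^{\mathbb N}$ is the countable product. The three conditions say that $\Phi^\flat$ is essentially surjective, full and faithful on homotopy categories. Indeed, if no uniform $e$ exists, choose a counterexample for each $e$ and consider the resulting sequence.

Thus $\Phi$ is an $F$-equivalence exactly when the exact functor $\Phi^\flat$ is an equivalence. Part 1 follows because products and filtered colimits commute with fibre products. In part 2 the two direct systems interleave. ∎

Part 2 applies to $\mathcal X_{\rm red}\to\mathcal X$. It also applies to a homomorphism of finitely generated algebras that has nilpotent kernel and whose image contains all $p^r$-th powers. By (T1), an example is $R/J^G\to(A/J)^G$.

By Zariski gluing and Lemma 2 we may assume $X$ affine. (Induct on the size of an affine cover, first for separated $Y$ and then in general.) Take $G=\mathrm{GL}_N$. We induct on $\dim X$, and then on the number of irreducible components. The empty case is trivial, and we may assume $X$ reduced.

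Suppose $X$ is reducible. Write $X=V(J_1)\cup V(J_2)$, with $V(J_1)$ one reduced component and $V(J_2)$ the reduced union of the others. Then $J_1^G\cap J_2^G=0$. By (T1), part 2 of Lemma 2 applies to
$$R/(J_1^G+J_2^G)\to(A/(J_1+J_2))^G.$$
The theorem now follows from induction, (T4) and Lemma 2.

So we may assume that $A$ is a domain and that the following holds.

**(IH)** For every nonzero invariant ideal $I$, the functor $D^-_{\rm coh}(R/I^G)\to\mathcal T([V(I)/G])$ is an $F$-equivalence.

## 4. Uniform annihilators

The functor $\Gamma$ may have infinite cohomological dimension, so we cannot use the projection formula for bounded-above complexes. The next lemma replaces it.

An element *kills* an object if it acts as zero on that object in the homotopy category. Define an exact functor
$$\mathsf N:D^-(R)\to D(R),\qquad \mathsf N(P)=\operatorname{cone}(P\to\Gamma\pi^*P).$$

**Lemma 3.** *Let $A$ be a domain.*

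1. *There is a nonzero $g\in R$ that kills $\Gamma(\pi^*P\otimes L)$ whenever $P\in D^-(R)$, $L\in D^b(\mathcal X)$ and $\Gamma(L)=0$.*
2. *If a nonzero $h\in R$ annihilates $H^{>0}(G,A)$, then some nonzero element of $R$ kills $\mathsf N$, as an object of the stable category of exact functors.*

*Proof.* Let $d=\dim R$. Take a resolution of $R$ by finite free $R\otimes_kR$-modules, and let $\sigma$ consist of its terms in degrees $-d,\dots,0$. There is a triangle
$$\sigma\to R\xrightarrow{\delta}S[d+1]$$
with $S$ a finite module. The class $\delta$ vanishes over the smooth locus, where the diagonal has projective dimension $d$. So $g\delta=0$ for some $g\neq0$, and $g:R\to R$ factors through $\sigma$.

Consequently $g:P\to P$ factors, naturally in $P$, through $\sigma\otimes_RP$. The functor $\sigma\otimes_R-$ has a filtration with $d+1$ layers, each a shifted finite sum of copies of $R\otimes_k-$.

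(1) By left completeness,
$$\Gamma(L\otimes_kP)=\lim_m\big(\Gamma(L)\otimes_k\tau^{\ge-m}P\big)=0.$$
Hence $\Gamma(\pi^*(\sigma\otimes_RP)\otimes L)=0$, and multiplication by $g$ factors through zero.

(2) The cohomology of $\mathsf N(R)$ is $H^{>0}(G,A)$. So $h$ annihilates every map to $\mathsf N(R)$ from a sum of shifted free modules. Then $h^{d+1}$ annihilates every map $\sigma\otimes_R\mathsf N(R)\to\mathsf N(R)$, and $c=gh^{d+1}$ kills $\mathsf N(R)$. Naturally in $P$,
$$\mathsf N(R\otimes_kP)=\lim_m\big(\mathsf N(R)\otimes_k\tau^{\ge-m}P\big).$$
So $c$ kills the functor $\mathsf N(R\otimes_k-)$. Then $c^{d+1}$ kills $\mathsf N(\sigma\otimes_R-)$, and $gc^{d+1}$ kills $\mathsf N$. ∎

## 5. The case where $A$ is not stable

Choose a nonzero invariant ideal $J$ with $J^G=0$. Take $g$ from Lemma 3(1), and put $I=g^2J^2$ and $Z=V(I)$. Since $I^G=0$, the scheme $Z$ surjects onto $Y$ and contains every closed orbit.

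For $v:\pi^*Q\to E\otimes I$, define
$$v^{[e]}:\pi^*F^{e*}Q\to F^{e*}E\otimes I$$
by composing $F^{e*}v$ with the natural map $F^{e*}I\to I$.

**Proposition 4.** *There is an $e$ such that $v^{[e]}=0$ for all $Q\in D(R)$ and all $v$, whenever $E\in D^-_{\rm coh}(\mathcal X)$ and $E|_Z\cong(\pi^*P)|_Z$ for some $P\in D^-_{\rm coh}(R)$.*

*Proof.* **Step 1: a Koszul object.** Let $B=\bigoplus_{n\in\mathbb Z}J^n$ be the extended Rees algebra, with $J^n=A$ for $n\le0$. Call $n$ the weight, and let $u$ be the element $1$ in weight $-1$. Then $B^G=R[u]$. By (T2):

$(\dagger)$ If $M$ is a bounded graded equivariant complex with finite cohomology over $B$, then each $H^i(G,M)$ vanishes in all sufficiently large weights.

The bound may depend on $i$. We remove this dependence as follows. Choose finitely many bihomogeneous generators of $H^*(G,B)$. Let $x_j$ be those of positive weight, with degrees $d_j$ and weights $w_j$. On $\mathcal B=[\operatorname{Spec}B/(G\times\mathbb G_m)]$, form
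$$\mathcal O\longrightarrow K=\bigotimes_j\operatorname{cone}\big(x_j:\mathcal O(-w_j)[-d_j]\to\mathcal O\big).$$
Let $K_n\in D^b_{\rm coh}(\mathcal X)$ be the weight $n$ part of $K$.

The finite $H^*(G,B)$-module $H^*(G,K)$ is annihilated by every $x_j^2$. The remaining algebra generators have weight at most zero, so the weights of this module are bounded above. Thus there is an $n_0\geq1$ with
$$\Gamma(K_n)=0\qquad(n\ge n_0).$$

By $(\dagger)$ there is a $b\ge1$ such that all the classes $F^{b*}x_j\in H^{d_j}(G,J^{p^bw_j})$ vanish. Then $\mathcal O\to F^{b*}K$ has a retraction. Let $\varpi:\mathcal B\to\mathcal X$ be the projection, and apply the natural transformation $F^{b*}\varpi_*\to\varpi_*F^{b*}$ to $\mathcal O(n)\to K(n)$. Using the retraction, we find that the Frobenius map on $J^n$ factors as
$$F^{b*}J^n\to F^{b*}K_n\to J^{p^bn}.\tag{1}$$

**Step 2: transition maps vanish.** Put $\theta=gu:K_{n+1}\to K_n$ and $h_n=\operatorname{Hom}(\pi^*Q,E\otimes K_n)$. We claim that $\theta:h_{n+1}\to h_n$ is zero for $n\ge n_0$.

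Let $L_n$ be the cone of $\theta^2:K_{n+2}\to K_n$. It is the weight $n$ part of $K\otimes_BB/\theta^2B$. Since $(B/\theta^2B)_0=A/I$, it is pushed forward from $[Z/G]$. The projection formula for this closed immersion gives $E\otimes L_n\cong\pi^*P\otimes L_n$.

For $n\ge n_0$ we have $\Gamma(L_n)=0$. By Lemma 3(1), $g$ annihilates the last term of the exact sequence
$$h_{n+2}\xrightarrow{\theta^2}h_n\to\operatorname{Hom}(Q,\Gamma(E\otimes L_n)).$$
Since $\theta h_{n+1}\subset gh_n$, we get $\theta h_{n+1}=\theta^2h_{n+2}$. The subgroups $\theta h_{n+1}\subset h_n$ therefore form a tower with surjective transition maps. It suffices to show that $\lim h_n=0$.

For fixed $m$ and $i$, apply $(\dagger)$ to $\tau^{\ge-m}(E\otimes_AK)$. It gives $H^i\Gamma(\tau^{\ge-m}(E\otimes K_n))=0$ for $n\gg0$. Hence
$$\lim_n\Gamma(E\otimes K_n)=\lim_m\lim_n\Gamma\big(\tau^{\ge-m}(E\otimes K_n)\big)=0.$$
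The Milnor sequence gives $\lim h_n=0$, proving the claim.

**Step 3: conclusion.** Put $n=n_0$ and choose $a$ with $2p^a\ge n+1$. The map $F^{a*}I\to I$ factors through $g^2J^{n+1}$. After dividing by the powers of $g$, the inclusion $g^2J^{n+1}\subset gJ^n$ becomes $\theta:B_{n+1}\to B_n$. Step 2, applied to $F^{a*}E$, shows that the composite
$$\pi^*F^{a*}Q\to F^{a*}E\otimes gJ^n\cong F^{a*}E\otimes J^n\to F^{a*}E\otimes K_n$$
is zero. By (1), the Frobenius map $F^{b*}(gJ^n)\to g^{p^b}J^{p^bn}\subset I$ factors through $F^{b*}K_n$. Thus $v^{[a+b]}=0$. Neither $a$ nor $b$ depends on $E$, $Q$ or $v$. ∎

The triangle $I\to\mathcal O\to\mathcal O_Z$ is compatible with Frobenius. So, for $E$ as in the proposition, $F^{e*}$ induces zero on the kernel and on the cokernel of
$$\operatorname{Hom}(\pi^*Q,E)\to\operatorname{Hom}\big((\pi^*Q)|_Z,E|_Z\big).\tag{2}$$

Now let $E\in\mathcal T(\mathcal X)$. By (IH), after a fixed Frobenius pullback there is an isomorphism $(\pi^*P)|_Z\cong E|_Z$. After a further fixed pullback, it lifts to a map $\pi^*P\to E$. The cone lies in $D^-_{\rm coh}$ and vanishes on every closed orbit. Nakayama's lemma, applied to its top cohomology, shows that it is zero. This proves (a).

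Part (b) follows from (b) for $Z$ and the statement about the kernel of (2). Part (c) follows from (c) for $Z$.

## 6. The case where $A$ is stable

### Descent over a dense open set

Let $\Omega$ be an algebraic closure of $\operatorname{Frac}R$. By Lemma 1, $X_\Omega=G_\Omega/H$ for a subgroup scheme $H$. For large $r$, the image of $H$ under the $r$-th relative Frobenius is smooth.

Let $G_r$ be the Frobenius kernel, and replace $(A,G)$ by $(A^{G_r},G/G_r)$. Since $A^{p^r}\subset A^{G_r}\subset A$, Lemma 2(2) applies to this replacement. It preserves $R$, the dimension, stability, closed orbits and $(*)$. In particular (IH) remains available. The new generic fibre is $G_\Omega/(G_rH)$, so **we may assume that $H$ is smooth**.

**Lemma 5.** *There is a nonzero $f\in R$ such that:*

1. *$A_f$ is faithfully flat over $R_f$;*
2. *$f$ kills the functor $\mathsf N$;*
3. *the counit $\pi^*\Gamma(E)\to E$ is an isomorphism for every $E\in\mathcal T(\mathcal X_f)$.*

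*Proof.* Over a dense invariant open subset of $X$, the stabilizers are smooth and have $|\pi_0H|$ components. By stability and Lemma 1, choose $f$ so that this holds on $X_f$, the ring $R_f$ is regular, and $\mathcal X_f$ is a gerbe over $R_f$. This gives (1).

All orbits in $X_f$ are closed, so $p\nmid|\pi_0H|$. By (T3),
$$H^{>0}(G,A)\otimes_R\Omega=H^{>0}(H,\Omega)=0.$$
The ideal $H^{>0}(G,A)$ is finitely generated by (T2), so one nonzero element of $R$ annihilates it. By Lemma 3(2), after replacing $f$ by a multiple we obtain (2).

For (3), replace $R$ by $R_f$. Now $\pi^*$ is exact and $\Gamma(\mathcal O)=R$. Finite $R$-modules are perfect, so $\Gamma\pi^*M_0=M_0$ for each of them. In particular their pullbacks are closed under extensions.

Let $M$ be a coherent equivariant sheaf whose ordinary fibres at closed points are trivial representations. For a maximal ideal $\mathfrak m\subset R$, the fibre of the gerbe is $BG_x$ with $G_x$ smooth. Each $\mathfrak m^jM/\mathfrak m^{j+1}M$ is a quotient of a sum of copies of $M/\mathfrak mM$, so it is a trivial representation. Hence every $M/\mathfrak m^nM$ is a pullback, and inertia acts trivially on it. Krull's intersection theorem, applied on the stabilizer group scheme over $X$, shows that inertia acts trivially on $M$. So $M$ is a pullback by (T5).

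This applies to the top cohomology sheaf of $E\in\mathcal T$. That sheaf then lies in $\mathcal T$, and so does the remaining truncation of $E$. Inductively, $\mathcal H^j(E)=\pi^*M_j$ for every $j$. Therefore $H^j\Gamma(\tau^{\ge-m}E)=M_j$ for $j\ge-m$. Passing to the limit gives $H^j\Gamma(E)=M_j$, which proves (3). ∎

If $f$ is a unit, the theorem follows from this proof. Assume it is not. Then $R$ and $A$ are flat over $k[t]$ via $t\mapsto f$.

### Extending across the divisor

**Proposition 6.** *Let $E\in\mathcal T(\mathcal X)$. If $E|_{V(f^3)}$ is the pullback of some $P_3\in D^-_{\rm coh}(R/f^3)$, then $E\cong\pi^*P$ with $P\in D^-_{\rm coh}(R)$.*

If such a $P$ exists, it is the fibre of $\Gamma(E)\to\mathsf N(P)$, and $\mathsf N(P)$ is a summand of its own reduction modulo $f$. We construct that summand from $P_3$ using a Bockstein operator.

*Proof.* Write $\overline V=V\otimes\operatorname{cone}(f)$, with its natural triangle
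$$V\xrightarrow fV\xrightarrow q\overline V\xrightarrow\partial V[1].$$
Let $\Lambda=k[t]/t^3$ and $W=\Gamma(E)$. For $M\in D^b_{\rm coh}(\Lambda)$, put $\mathsf P(M)=P_3\otimes_\Lambda M$, regarded as an object of $D^-_{\rm coh}(R)$.

Since $f$ is a nonzerodivisor on $R$ and $A$, the given isomorphism yields $\pi^*\mathsf P(M)\cong E\otimes_{k[t]}M$. As $M$ is perfect over $k[t]$, we obtain a natural triangle
$$\mathsf P(M)\to W\otimes_{k[t]}M\xrightarrow{\gamma_M}\mathsf N\mathsf P(M).\tag{3}$$
Its first arrow is adjoint to that isomorphism. These functors are $k[t]$-linear, so they commute with the bar construction and with $q$ and $\partial$.

**Step 1: identities in $D(\Lambda)$.** Let $\beta:k\to k[1]$ classify the extension $k[t]/t^2$. The filtration of $\Lambda$ by powers of $t$ shows that $\beta[1]\beta=0$. Let $\lambda:\overline k\to k$ be the truncation map, so that $\lambda q=1$. Then
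$$\beta\lambda-\lambda[1]\overline\beta=c\,\partial\qquad\text{for some }c\in k^\times.\tag{4}$$
Indeed, the left side vanishes after composition with $q$, so it is a scalar multiple of $\partial$. On $H^{-1}$, the first term is zero. The second is the snake map for multiplication by $t$ on $0\to k\to k[t]/t^2\to k\to0$, which is nonzero.

**Step 2: an idempotent.** Let $V=\mathsf N\mathsf P(k)$. Let $b:V\to V[1]$ and $\mu:\overline V\to V$ be the images of $\beta$ and $\lambda$.

Since $f$ kills the *functor* $\mathsf N$, the transformation $q:\mathsf N\to\overline{\mathsf N}$ has a natural retraction. This gives $\rho:\overline V\to V$ with
$$\rho q=1,\qquad b\rho=\rho[1]\overline b.$$
Write $\mu-\rho=s\partial$. From (4),
$$c\,\partial=bs\partial-s[1]\partial[1]\overline b=(bs\pm s[1]b[1])\partial.$$
Here $\partial$ is a split epimorphism. Cancelling it and shifting, we obtain
$$1_V=b[-1]s'+s''b$$
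for some $s'$ and $s''$.

Since $b[1]b=0$, the endomorphism $b[-1]s'$ is idempotent. Let $\iota:V_0\to V$ be its image. A morphism $z$ into $V$ factors through $\iota$ exactly when $bz=0$. On cohomology, $H^*(V_0)=\ker b=\operatorname{im}b$.

Put $\phi=\mu\overline\iota:\overline{V_0}\to V$. Then $\phi q=\iota$, and (4) gives $b\phi=c\,\iota[1]\partial$. Since $f$ kills $V_0$, the map $\phi$ induces a morphism from the exact sequence
$$0\to H^i(V_0)\to H^i(\overline{V_0})\to H^{i+1}(V_0)\to0$$
to the exact sequence
$$0\to\ker b\to H^i(V)\xrightarrow b\operatorname{im}b\to0.$$
It is bijective on the outer terms. Thus $\phi$ is an isomorphism.

**Step 3: construction of $P$.** Identify $W\otimes_{k[t]}k$ with $\overline W$, and put $w=\gamma_kq:W\to V$. The composite $k[t]\to k\xrightarrow\beta k[1]$ is zero, so naturality of (3) gives $bw=0$. Write $w=\iota w_0$, and define
$$P=\operatorname{fib}(w_0:W\to V_0).$$
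Let $\alpha:\pi^*P\to E$ be adjoint to $P\to W$.

Naturality of $\gamma$ with respect to $\lambda$ gives $\gamma_k=\mu\overline w=\phi\,\overline{w_0}$. Since $\phi$ is an isomorphism, $\overline P$ and $\mathsf P(k)$ are isomorphic over $\overline W$. Hence $\overline\alpha$ is an isomorphism and $\overline P\in D^-_{\rm coh}(R)$.

**Step 4: $\alpha$ is an isomorphism.** Write
$$M_{\rm tors}=\operatorname{fib}(M\to M[1/f])=\operatorname{colim}_n\big(M\otimes\operatorname{cone}(f^n)[-1]\big).$$
By Step 3, $P_{\rm tors}$ is bounded above and $\pi^*P_{\rm tors}\cong E_{\rm tors}$. Therefore $\Gamma(E_{\rm tors})$ is an extension of $\mathsf N(P_{\rm tors})$ by $P_{\rm tors}$. Both vanish after inverting $f$. It follows that
$$P[1/f]\cong W[1/f]\cong\Gamma(E[1/f]).$$
Thus $\alpha[1/f]$ is the counit on $\mathcal X_f$, which is an isomorphism by Lemma 5. Since $\overline\alpha$ is also an isomorphism, so is $\alpha$.

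**Step 5: coherence.** Let $\widehat R$ and $\widehat P$ be the derived $f$-completions. Each $H^i(\widehat P)$ is derived complete, and its reduction modulo $f$ embeds in $H^i(\overline P)$. Nakayama's lemma for derived complete modules gives $\widehat P\in D^-_{\rm coh}(\widehat R)$.

Let $C$ be the cone of $P\otimes_R\widehat R\to\widehat P$. Then $f$ is invertible on $C$. By Step 4, $\pi^*C$ is bounded above with finite cohomology over the noetherian ring $A'=A\otimes_R\widehat R$.

The annihilator of each of these cohomology modules is an invariant ideal comaximal with $fA'$. By (T1), it contains an invariant congruent to $1$ modulo $f$. Such an invariant lies in $1+f\widehat R$ and is a unit. Hence $\pi^*C=0$, and $C=0$ by Lemma 5(1).

So $P\otimes_R\widehat R\in D^-_{\rm coh}(\widehat R)$. Also $P[1/f]\in D^-_{\rm coh}(R_f)$, by faithfully flat descent from $E[1/f]$. Since $R\to\widehat R\times R_f$ is faithfully flat, $P\in D^-_{\rm coh}(R)$. ∎

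Part (a) now follows from (IH) for $I=f^3A$ and Proposition 6.

For (b) and (c), consider the groups
$$h^i(Q,P)=H^i\operatorname{cone}\big(\operatorname{RHom}(Q,P)\to\operatorname{RHom}(\pi^*Q,\pi^*P)\big)=\operatorname{Hom}(Q,\mathsf N(P)[i]).$$
Restriction to $f=0$ maps them, compatibly with Frobenius, to the corresponding groups for $R/f\to A/f$. This map is induced by $q:\mathsf N(P)\to\overline{\mathsf N(P)}$, so it is injective.

By (IH) and the long exact sequence, a fixed power of Frobenius induces zero on the groups for $f=0$. The same power therefore induces the zero map
$$h^i(Q,P)\to h^i(F^{e*}Q,F^{e*}P).$$
The cases $i=0$ and $i=-1$ give (b) and (c). This completes the induction.

## 7. Necessity of $(*)$

Let $X=\operatorname{Spec}A$. Suppose $x$ has closed orbit, and that $p$ divides $|\pi_0H|$, where $H=(G_x)_{\rm red}$. The morphism $G/H\to X$ is finite. By (T2) and (T3),
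$$H^*(\pi_0H,k)=H^*(H,k)=H^*(G,k[G/H])$$
is finite over $H^*(G,A)$. It is nonzero in infinitely many degrees, because $p$ divides $|\pi_0H|$. Hence some $\xi\in H^i(G,A)$ with $i\ge2$ has nonzero restriction to $BH$.

Let $E=\operatorname{cone}(\xi:\mathcal O[-i]\to\mathcal O)$. Its two cohomology sheaves are $\mathcal O$, so $E$ satisfies Nevins's condition.

Frobenius is injective on $H^*(\pi_0H,\mathbb F_p)\otimes k$. So $F^{e*}E|_{BH}$ is never the direct sum of its shifted cohomology sheaves. Every pullback from $Y$ is such a sum on $BH$, because $BH\to Y$ factors through a point. Thus no $F^{e*}E$ descends, and Theorem A is proved. ∎

## 8. Vector bundles

We now drop $(*)$. Quotients and restrictions of modules in this section are underived.

A vector bundle $E$ descends exactly when $\pi_*E$ is locally free and $\pi^*\pi_*E\to E$ is an isomorphism. This can be checked locally on $Y$, or after faithfully flat base change. We may therefore take $X=\operatorname{Spec}A$ and $G=\mathrm{GL}_N$. Descent then means that $E$ is *locally trivial*: each $E_y$ has a basis of invariants over $A_y$.

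We use two observations.

**(N)** Invariant sections of $E_y$ that form a basis modulo a proper invariant ideal form a basis. Indeed, the support of the cokernel is closed, invariant and disjoint from $V(I_y)$, hence empty.

**(B)** Suppose $f\in R$ is a nonzerodivisor on an equivariant module $M$. Let $\delta_m:(M/f^mM)^G\to H^1(G,M)$ be the connecting map. Its image is annihilated by $f^m$, and
$$\delta_n(s\bmod f^n)=f^{m-n}\delta_m(s).$$
Thus, if $f^c$ annihilates the $f$-power torsion of $H^1(G,M)$, every invariant modulo $f^{n+c}$ agrees modulo $f^n$ with an element of $M^G$. For finite $M$, such a $c$ exists by (T2).

### Proof of Theorem B

Call triviality on one $X_{y,n}$ a *test*. Bundles that descend pass every test. We must find finitely many tests, independent of $E$, that imply descent.

By noetherian induction, assume the theorem for $A/J$ for every nonzero invariant ideal $J$. The test schemes of $A/J$ are closed subschemes of those of $A$. So, for finitely many such $J$ chosen independently of $E$, we may assume that $E/JE$ is locally trivial.

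**Case 1: some non-nilpotent invariant ideal $J$ has $J^G$ nilpotent.**

The finitely generated algebra $\bigoplus_{n\ge0}(J^n)^G$ vanishes in large weights. By (T2) there is an $n_0\ge1$ with $H^1(G,J^n/J^{n+1})=0$ for $n\ge n_0$. Likewise $H^1(G,J^nE)=0$ for $n\gg0$.

Assume $E/J^{n_0}E$ is locally trivial, and localize at $y$. Each $J^nE/J^{n+1}E$ is a sum of copies of $J^n/J^{n+1}$. An invariant basis therefore lifts to every $E/J^nE$, and then to $E$. Since $J_y$ is proper, (N) finishes this case.

**Case 2: there is no such ideal.**

Then no proper closed invariant subset of $X$ surjects onto $Y$. Let $\eta$ be a generic point of $Y$. The closure of $V(I_\eta)$, together with the preimage of the other components of $Y$, surjects onto $Y$. Hence $I_\eta$ is nilpotent. One test therefore allows us to assume that $E_\eta$ is trivial.

*Step 1: there is an $f\in R\setminus\eta$, independent of $E$, such that $E_f$ is locally trivial.*

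For this step we may shrink $Y$ around $\eta$ and make finite faithfully flat base changes. Shrink so that $X$ and $Y$ are irreducible. Let $\mathfrak n$ be the nilradical of $A$. The domain $A/\mathfrak n$ is stable, so the geometric generic fibre is a single orbit.

Choose a finite extension $L/k(\eta)$ over which that fibre has a point. By adjoining roots of monic lifts of minimal polynomials, and shrinking, we obtain a finite free cover of $Y$ with a single point over $\eta$, whose residue field is $L$. Pass to this cover and shrink again. The geometric generic fibre is still one orbit, so we may again assume that $A/\mathfrak n$ is a stable domain.

The field $(A/\mathfrak n)^G_\eta$ contains $L$ and has an $L$-algebra map to $L$. Hence it equals $L$. By Lemma 1 and (T2), further shrinking ensures that:

- $R\to(A/\mathfrak n)^G$ is surjective;
- $\mathcal X_{\rm red}\to Y_{\rm red}$ is a gerbe;
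- each of the finitely many modules $H^1(G,\mathfrak n/\mathfrak n^j)$ injects into its localization at $\eta$.

The inertia of $\mathcal X_{\rm red}$ is flat and acts trivially on $E/\mathfrak nE$ generically. It therefore acts trivially everywhere, and $E/\mathfrak nE$ is locally trivial.

Suppose $E/\mathfrak n^jE$ is locally trivial. Then $\mathfrak nE/\mathfrak n^{j+1}E$ is locally a sum of copies of $\mathfrak n/\mathfrak n^{j+1}$. So the target of the connecting map
$$(E/\mathfrak nE)^G\to H^1(G,\mathfrak nE/\mathfrak n^{j+1}E)$$
injects into its localization at $\eta$. The map vanishes at $\eta$, because $E_\eta$ is trivial and $R\to(A/\mathfrak n)^G$ is onto. Hence it is zero, and $E/\mathfrak n^{j+1}E$ is locally trivial. Induction on $j$ proves Step 1.

Return to the original $X$, and replace $f$ by a multiple outside $\eta$ so that:

- $f$ lies in every other minimal prime of $R$;
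- $(R/\eta)_f$ is normal;
- $H^1(G,A)_f$ has a finite filtration whose quotients are isomorphic to $(R/\eta)_f$.

It remains to treat points $y\in V(f)$. Since $f$ is not nilpotent, we may assume that $E/f^mE$ is locally trivial for any one fixed $m$.

*Step 2: the case where $f$ is a zerodivisor on $A$.*

Let $T\ne0$ be the $f$-power torsion of $A$, and put $A'=A/T$. Choose $n\geq 1$ with $T\cap f^nA=0$, so that
$$A=A'\times_{A'/f^n}A/f^n.$$
Choose $c$ as in (B) for $A'$. Assume that $E/TE$ and $E/f^{n+c}E$ are locally trivial.

At $y$, invariant bases of these two bundles differ by an invariant matrix over $A'/f^{n+c}$. By (B), its reduction modulo $f^n$ lifts to an invariant matrix over $A'$. The lift is invertible by (N). After changing the first basis, the two bases agree over $A'/f^n$, and they glue to an invariant basis of $E_y$.

*Step 3: the case where $f$ is a nonzerodivisor on $A$.*

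Now $Y$ is irreducible. Let $r$ be the rank of $E$. Call an element of an $R/f^m$-module *negligible* if it vanishes after localization at every minimal prime of $fR$.

We claim that some $f^c$ annihilates the $f$-power torsion of $H^1(G,A)$, and also the negligible elements of $H^1(G,A/f^m)$ for all $m$. Use the exact sequence
$$0\to H^1(G,A)/f^m\to H^1(G,A/f^m)\to H^2(G,A)[f^m]\to0.$$
The last term is annihilated by a fixed power of $f$.

The module $H^1(G,A)$ has a finite filtration whose bottom piece is its $f$-power torsion. The other quotients are finite submodules $M\subset(R/\eta)_f$ with $M_f=(R/\eta)_f$. They are $f$-torsion-free, so the filtration stays exact modulo $f^m$. It suffices to treat each $M/f^mM$.

Let $\widetilde R$ be the normalization of $R/\eta$. For some $a$ we have $f^a\widetilde R\subset M\subset f^{-a}\widetilde R$. If $z\in M$ is negligible modulo $f^m$, then $z\in f^{m-a}\widetilde R$, as one checks at the height one primes of $\widetilde R$. So $f^{2a}z\in f^mM$. This proves the claim.

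Assume that $E/f^{2c+1}E$ is locally trivial.

First localize at a minimal prime $\mathfrak p$ of $fR$. By (B), the image $U$ of $(E/f^{2c+1}E)^G$ in $E/fE$ is the free $R/f$-module on an invariant basis. It contains $E^G/fE^G$. For a finite $f$-torsion-free $R_{\mathfrak p}$-module $M$,
$$\ell(M/fM)=\ell(M_\eta)\,\ell\big(R_{\mathfrak p}/(\eta,f)\big)$$
by [Fu, Lemma A.2.7]. Since $E^G_\eta\cong R_\eta^r$, the modules $E^G/fE^G$ and $U$ have equal length. They coincide, and $E_{\mathfrak p}$ is trivial by (N).

Now localize at any $y\in V(f)$. Suppose $E/f^mE$ has an invariant basis, where $m\ge2c+1$, and let $s$ be a basis element. Let $o(s)$ be the image of $\delta_m(s)$ in
$$H^1(G,E/f^mE)\cong H^1(G,A/f^m)^r.$$
Each $E_{\mathfrak p}$ is trivial, so $f^c\delta_m(s)$ vanishes at each $\mathfrak p$. Thus $f^co(s)$ is negligible, and $f^{2c}o(s)=0$.

The obstruction to lifting $s\bmod f$ to an invariant of $E/f^{m+1}E$ is $f^{m-1}o(s)$, which is zero. So $E/f^{m+1}E$ is trivial, and inductively $E/f^mE$ is trivial for every $m$. By (B) applied to $E$, an invariant basis modulo $f$ lifts to $E$. By (N), $E_y$ is trivial. ∎

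### Proof of Corollary C

If $F^{e*}E$ descends, then $E$ satisfies Nevins's condition, as in §3. For the converse, Theorem B reduces us to one test scheme $X_{y,n}$.

Let $Z$ be the closure of $X_{y,1}$ in $X$. By maximality of $I_y$, its coordinate ring is a stable domain, and $X_{y,1}$ is the generic fibre of $Z\to Z/\!\!/G$. Choose $Z_f$ as in Lemma 1. All its orbits are closed in $X$.

Let $S\to Z_f$ be the stabilizer group scheme. Its action on $E$ is an automorphism $\psi$ of the pullback of $E$ to $S$. By Nevins's condition, $\psi$ is the identity at every closed point, hence on $S_{\rm red}$.

Choose $a$ such that $F^a:S\to S$ factors through $S_{\rm red}$. The action on $F^{a*}E$ is $F^{a*}\psi=1$. By (T5), $F^{a*}E$ is trivial on $[X_{y,1}/G]$, which is a gerbe over a field.

Finally, if $p^b\ge n$, then $F^b$ on $[X_{y,n}/G]$ factors through $[X_{y,1}/G]$. So $F^{(a+b)*}E$ passes the test. Neither $a$ nor $b$ depends on $E$, and we take the largest $a+b$ over the finitely many tests. ∎
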